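\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\nab}{\nabla}
\newcommand{\rd}{\partial}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bom}{\mathbf{m}}
\newcommand{\boA}{\mathcal{A}}
\newcommand{\boD}{\mathcal{D}}
\newcommand{\boE}{\mathcal{E}}
\newcommand{\boG}{\mathcal{G}}
\newcommand{\boH}{\mathcal{H}}
\newcommand{\boM}{\mathcal{M}}
\newcommand{\boR}{\mathcal{R}}
\newcommand{\boT}{\mathcal{T}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}

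\begin{document}

\title{Minimality threshold of the hedgehog\\ in the Oseen--Frank theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask for which splay, twist and bend constants $k_1,k_2,k_3$ the hedgehog $x/|x|$ minimizes the Oseen--Frank energy of a nematic liquid crystal. It is classical that it does when $k_2\ge k_1$, and Bousquet and Lamy recently extended this to $k_2$ slightly below $k_1$. In this paper, we prove that for every $k_2<k_1$ there is a finite critical bend constant above which the hedgehog is a minimizer, and that this constant equals $(k_1-k_2)k_1/k_2$ up to universal constants and logarithms of $k_1/k_2$. Thus, for small twist constant, the transition takes place near $k_2k_3=k_1^2$, far from the threshold of linear stability. The upper bound comes from a nonlinear Hardy inequality modulo translations. The lower bound comes from cutting the hedgehog open and inserting a layer bounded by twist walls.
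\end{abstract}

\section{Introduction}\label{S1}

We consider the Oseen--Frank energy on the unit ball $B_1\subset\R^3$,
\begin{equation}\label{e1.1}
E[\bn]=\int_{B_1}\left(k_1S^2+k_2T^2+k_3|\bb|^2\right)dx,\qquad \bn:B_1\to\S^2,
\end{equation}
where $k_1,k_2,k_3>0$ and
$$
S:=\dv\bn;\qquad\text{splay},
$$
$$
T:=\bn\cdot\curl\bn;\qquad\text{twist},
$$
$$
\bb:=(\bn\cdot\nab)\bn=-\bn\times\curl\bn;\qquad\text{bend}.
$$
The map $\bn$ is the mean orientation of the molecules of a nematic liquid crystal (see \cite{Ball} for the general theory). We work in the space
$$
\boM:=\{\bn\in H^1(B_1;\S^2)\ :\ \bn(x)=x\text{ on }\rd B_1\}.
$$
The saddle-splay term has a constant integral on $\boM$ and is omitted. For all values of the constants, $E$ has the explicit critical point
$$
\bh(x):=\frac{x}{|x|},\qquad E[\bh]=16\pi k_1,
$$
called the \textit{hedgehog}. It is the basic model of a point defect, and it has neither twist nor bend.

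Brezis, Coron and Lieb \cite{BCL} proved that $\bh$ is the unique minimizer when $k_1=k_2=k_3$. Lin's proof \cite{Lin} of this fact rests on the inequality
\begin{equation}\label{e1.2}
\int_{B_1}(S^2+T^2)\,dx\ge16\pi\qquad(\bn\in\boM),
\end{equation}
which gives minimality whenever $k_2\ge k_1$ (see \cite{Hel,Ou}). In the other direction, H\'elein \cite{Hel} showed that $\bh$ is not a minimizer if
\begin{equation}\label{e1.3}
k_3<8(k_1-k_2),
\end{equation}
and this is exactly the range of linear instability \cite{CT,KO}. Finding the constants for which $\bh$ is a minimizer is a long-standing problem \cite[Section 6.1.1]{Ball}. Recently, Bousquet and Lamy \cite{BL} proved that there is $\delta_0\in(0,1/8]$ such that $\bh$ is the unique minimizer if $k_1-k_2\le\delta_0\min(k_2,k_3)$. They also showed that $\delta_0=1/8$ works among maps continuous away from the origin. Both conditions force $k_2\ge\frac89k_1$, however large $k_3$ is. They leave open whether the hedgehog can be a ground state when twist is much cheaper than splay.

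Our main result answers this question for every $k_2$.

\begin{thm}\label{T1}
There is a universal constant $C_*$ such that, if $0<k_2<k_1$ and
$$
k_3\ge C_*\,(k_1-k_2)\,\frac{k_1}{k_2}\,\log\frac{2k_1}{k_2},
$$
then $\bh$ is the unique minimizer of $E$ in $\boM$.
\end{thm}

No symmetry is assumed, and the competitors may have any number of defects. For $k_2$ close to $k_1$ we recover the first result of \cite{BL}, up to the value of the constant.

Our second result shows that the factor $k_1/k_2$ is the right one.

\begin{thm}\label{T2}
There is a universal constant $c_*>0$ such that, if $0<k_2<k_1$ and
$$
k_3\le c_*\,(k_1-k_2)\,\frac{k_1}{k_2}\left(\log\frac{2k_1}{k_2}\right)^{-2},
$$
then $\bh$ is not a minimizer of $E$ in $\boM$.
\end{thm}

Since $E$ is nondecreasing in $k_3$ and $E[\bh]$ does not depend on it, there is a threshold $k_3^*(k_1,k_2)$ such that $\bh$ is a minimizer exactly when $k_3\ge k_3^*$. Theorems \ref{T1} and \ref{T2} show that $k_3^*$ is finite, and they locate it up to logarithms for all $k_2<k_1$. In particular,
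$$
k_3^*=k_1\left(\frac{k_1}{k_2}\right)^{1+o(1)}\qquad\text{as }\frac{k_2}{k_1}\to0,
$$
whereas the threshold \eqref{e1.3} stays below $8k_1$. We do not determine the correct power of the logarithm, and we do not compute $c_*$ and $C_*$.

The proofs have parallels in the work of Ibrahim and Shimizu \cite{IS} on magnetic skyrmions. They find a threshold by factoring the translation mode out of the Hessian, which reduces the problem to a Hardy inequality at large scales. Beyond the threshold, they lower the energy by cutting the skyrmion in two and inserting a one-dimensional Bloch wall. For the hedgehog, the energy difference again has the form of a Hardy inequality, but the Hessian does not detect the transition. So we remove the translations at the nonlinear level, by choosing a center adapted to the competitor. A similar cut works here because a fl,at Bloch wall is a pure twist, and is therefore cheap when $k_2$ is small. We place two such walls on the sides of a thin layer, in which the director points away from a translated center.

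Two ingredients are borrowed. The divergence-free field $D$ of Section \ref{S3} is that of \cite{BCL}. To find the center, we show that the sign of $\bn\cdot e$ is almost constant on planes orthogonal to $e$. The exact form of this property is the kinetic formulation of vortices of Jabin, Otto and Perthame \cite{JOP} and of Bochard and Ignat \cite{BI}.

Among related studies, existence and partial regularity of minimizers are due to Hardt, Kinderlehrer and Lin \cite{HKL}. Alouges and Ghidaglia \cite{AG} reported numerical evidence that linear stability does not imply minimality; see \cite{Ball} for a critical discussion. Other homogeneous critical points are constructed by Nguyen \cite{Ng}, and twisted defect cores in the unstable range are studied by Paparini and Virga \cite{PV}.

The paper is organized as follows. In Section \ref{S2} we compute the energy difference and reduce Theorem \ref{T1} to one inequality, which is proved in Section \ref{S3}. Section \ref{S4} contains the construction for Theorem \ref{T2}, and Section \ref{S5} the proofs of two technical lemmas. We write
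$$
\eps:=k_2/k_1,\qquad K:=k_3/k_1,
$$
and $\lesssim$ denotes an inequality up to a universal constant. Integrals with no domain are taken over $\R^3$.

\section{Energy difference}\label{S2}

Let $N=\nab\bn$, with $N_{ij}=\rd_jn_i$, so that $\bb=N\bn$ and $N^T\bn=0$. Put $\sigma:=\frac12(S^2-\tr N^2)$. For $\bn\in H^1_{\rm loc}$ we have the standard relations
\begin{equation}\label{e2.1}
\dv(S\bn-\bb)=2\sigma,\qquad|\nab\bn|^2=S^2+T^2+|\bb|^2-2\sigma,\qquad S^2+T^2\ge4\sigma.
\end{equation}
The first gives $\int_{B_1}\sigma=4\pi$ on $\boM$, and then the third gives \eqref{e1.2}.

Let $\boA$ be the set of maps in $H^1_{\rm loc}(\R^3;\S^2)$ which equal $\bh$ outside some ball. Let $\boR\subset\boA$ consist of those which are smooth outside a finite set. For $\bn\in\boA$, define
$$
G:=\int\left(\frac4{|x|^2}-S^2\right)dx,\qquad\boT:=\int T^2dx,\qquad\beta:=\int|\bb|^2dx.
$$
If $\bn=\bh$ outside $B_\rho$, then $\bn(\rho\,\cdot)\in\boM$ and
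\begin{equation}\label{e2.2}
E[\bn(\rho\,\cdot)]-E[\bh]=\frac{k_1}{\rho}\left(-G+\eps\boT+K\beta\right).
\end{equation}

Given a center $a\in\R^3$, we write
$$
r:=|x-a|,\qquad\bh_a:=\frac{x-a}{r},\qquad\bu:=\bn-\bh_a,\qquad c:=\bn\cdot\bh_a,
$$
$$
F(a):=\int\frac{|\bu|^2}{r^2}dx,\qquad M(a):=\int|\nab\bu|^2dx,\qquad P(a):=\int\frac{1-c^2}{r^2}dx.
$$
These are finite, since $|\bu|+r|\nab\bu|=O(1/r)$ at infinity. Note that $|\bu|^2=2(1-c)$, that $|\bh_a\cdot\bb|\le|\bu||\bb|$, and that $F(a)\le4M(a)$ by Hardy's inequality.

\begin{lem}\label{L1}
For $\bn\in\boA$ and $a\in\R^3$,
\begin{equation}\label{e2.3}
\int\left(S-\frac2r\right)^2dx=2F(a)-G,\qquad M(a)=2F(a)-G+\boT+\beta.
\end{equation}
If $G\ge0$, then also
\begin{equation}\label{e2.4}
F(a)\lesssim P(a)+\beta.
\end{equation}
\end{lem}

\begin{proof}
We have
$$
\dv\frac{\bn}{r}=\frac Sr-\frac c{r^2},\qquad\dv\frac{c\,\bn}{r}=\frac{Sc}{r}+\frac{1-2c^2}{r^2}+\frac{\bh_a\cdot\bb}{r}.
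$$
As $\rho\to\infty$, the integrals over $B_\rho(a)$ of these two functions and of $\sigma$ are all $4\pi\rho+o(1)$, while that of $S^2$ is $16\pi\rho-G+o(1)$. Expanding the square gives the first identity in \eqref{e2.3}. Since $-\Delta\bh_a=2\bh_a/r^2$ and $2\bh_a\cdot\bu=-|\bu|^2$, we have
$$
\int_{B_\rho(a)}|\nab\bn|^2dx=8\pi\rho+M(a)-2F(a)+o(1).
$$
Comparing with \eqref{e2.1} gives the second identity.

Now put $\tilde S:=S-2c/r$. Expanding $\tilde S^2$ in the same way, and subtracting the two divergences, we get
$$
\int\tilde S^2dx=-G+4P+4\int\frac{\bh_a\cdot\bb}{r}dx,\qquad\frac F2=\int\frac{(1-c)\tilde S-\bh_a\cdot\bb}{r}dx.
$$
As $1-c\le|\bu|$, the second formula yields $F\le8\int\tilde S^2+8\beta$. If $G\ge0$, the first then yields $F\le32P+32\sqrt{\beta F}+8\beta$, and \eqref{e2.4} follows.
\end{proof}

\begin{prop}[Reduction of the theorem]\label{P1}
Suppose that there is a universal constant $C_0$ such that
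\begin{equation}\label{e2.5}
G\le\eps\boT+K\beta\qquad\text{for all }\bn\in\boR,\quad0<\eps\le\frac12,\quad K\ge\frac{C_0}{\eps}\log\frac1\eps.
\end{equation}
Then Theorem \ref{T1} holds with $C_*=5C_0$.
\end{prop}

\begin{proof}
By the theorem of Bethuel and Zheng \cite{BZ}, the maps which are smooth except at finitely many interior points are dense in $\boM$. Extending them by $\bh$ and smoothing near $\rd B_1$, we see that \eqref{e2.5} holds for all $\bn\in\boM$.

Let $0<\eps<1$ and $\theta:=\min\{1,2(1-\eps)\}$. We apply \eqref{e2.5} with $\eps/2$, and combine it with \eqref{e1.2}, which reads $G\le\boT$. This gives
$$
G\le\left(1-\theta+\frac{\theta\eps}2\right)\boT+\frac{2\theta C_0}{\eps}\log\frac2\eps\;\beta.
$$
The first coefficient is less than $\eps$. Under the hypothesis of Theorem \ref{T1}, the second is less than $K$. Hence $E[\bn]\ge E[\bh]$, and equality forces $\boT=\beta=G=0$. In that case $\int_{B_1}|\nab\bn|^2=8\pi$ by \eqref{e2.1}, and so $\bn=\bh$ by \cite{BCL}.
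\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S3}

In this section we prove \eqref{e2.5}. Fix $\bn\in\boR$, with singular points $a_i$ of degrees $d_i$, and set
$$
f(a):=\sum_id_i\,|a_i-a|.
$$
We first bound $F(a)$ by $f(a)$, up to errors which contain a factor $|\bb|$. We then find a center at which $f$ is small.

\subsection{Identities along straight lines}

Let
$$
D:=(\bn\cdot\rd_2\bn\times\rd_3\bn,\ \bn\cdot\rd_3\bn\times\rd_1\bn,\ \bn\cdot\rd_1\bn\times\rd_2\bn).
$$
Away from the $a_i$ we have $\dv D=0$ and $ND=0$. The adjugate of $N$ is $D\otimes\bn$, so the Cayley--Hamilton theorem gives
\begin{equation}\label{e3.1}
N^2-SN+\sigma I=D\otimes\bn.
\end{equation}
Applying this to $\bn$, we obtain
\begin{equation}\label{e3.2}
D=\sigma\bn+D^\perp,\qquad D^\perp:=(N-S)\bb\perp\bn,\qquad|D^\perp|\lesssim|\bb||\nab\bn|.
\end{equation}

For a function $\Psi(x,v)$ on $\R^3\times\S^2$, we write $X\Psi=v\cdot\nab_x\Psi$. We denote by $L_x\Psi$ and $L_v\Psi$ the local Lipschitz constants in $x$ and in $v$, and we put
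$$
\nu(\Psi):=\sum_id_i\int_{\S^2}\Psi(a_i,v)\,dv.
$$
In integrals over $x$, all such functions are evaluated at $(x,\bn(x))$.

\begin{lem}\label{L2}
Let $\Psi$ be locally Lipschitz and differentiable along the lines $x+\R v$.
\begin{itemize}
\item[(i)] If $\Psi(x,\bn(x))\to0$ as $|x|\to\infty$ and $\sigma X\Psi$ is integrable, then
$$
\left|\int\sigma X\Psi\,dx+\nu(\Psi)\right|\lesssim\int|\bb||\nab\bn|\,L_x\Psi\,dx.
$$
\item[(ii)] Suppose that $X\Psi$ and $X^2\Psi$ are also locally Lipschitz and differentiable along these lines, and that $\Psi$ vanishes near $(x,\bn(x))$ for large $|x|$. Then
$$
\left|\int X^3\Psi\,dx+2\nu(\Psi)\right|\lesssim\int|\bb|\Big(|\nab\bn|\,(L_x\Psi+L_vX\Psi)+L_xX\Psi+L_vX^2\Psi\Big)dx.
$$
\end{itemize}
\end{lem}

\begin{proof}
Since $ND=0$, we have almost everywhere
$$
\dv\big(\Psi(x,\bn)D\big)=\sigma X\Psi+O(|D^\perp|L_x\Psi).
$$
Integrate this outside small balls $B_\rho(a_i)$. By the degree formula, the flux through $\rd B_\rho(a_i)$ is
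$$
d_i\int_{\S^2}\Psi(a_i,v)\,dv+O\Big(\rho\int_{\rd B_\rho(a_i)}|\nab\bn|^2\Big),
$$
and the error tends to zero along a sequence $\rho\to0$. The flux at infinity vanishes. This proves (i).

For (ii), test $\dv\bn=S$ with $X^2\Psi(x,\bn)$, and the first relation in \eqref{e2.1} with $X\Psi(x,\bn)$. Both test functions are bounded, compactly supported and in $H^1$. We get
\begin{align*}
\left|\int(X^3\Psi+SX^2\Psi)\,dx\right|&\lesssim\int|\bb|\,L_vX^2\Psi\,dx,\\
\left|\int(SX^2\Psi+2\sigma X\Psi)\,dx\right|&\lesssim\int|\bb|\left(L_xX\Psi+|\nab\bn|L_vX\Psi\right)dx.
\end{align*}
Together with (i), these give the claim.
\end{proof}

\subsection{A Hardy inequality with a topological term}

We also use $c$ for the function $v\cdot\bh_a(x)$ of $(x,v)$, and we put
$$
\theta:=\arccos c,\qquad p:=|(x-a)\times v|=r\sin\theta.
$$
Thus $p$ is the distance from $a$ to the line $x+\R v$. We have $Xp=0$, and $X\theta=-\sin\theta/r$.

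\begin{lem}\label{L3}
For every $a\in\R^3$,
$$
\left|P(a)-\frac{\pi^3}2f(a)\right|\lesssim\sqrt{\beta M(a)}.
$$
\end{lem}

\begin{proof}
Take $\Psi=p\,\theta$ in Lemma \ref{L2}(i). This function is Lipschitz, and
$$
X\Psi=-(1-c^2),\qquad L_x\Psi\lesssim\theta\lesssim|v-\bh_a|,\qquad\int_{\S^2}\Psi\,dv=\frac{\pi^3}2r.
$$
Hence
\begin{equation}\label{e3.3}
\left|\int(1-c^2)\,\sigma\,dx-\frac{\pi^3}2f(a)\right|\lesssim\int|\bu||\bb||\nab\bn|\,dx.
\end{equation}
Next, for $c=\bn\cdot\bh_a$ we compute
$$
\nab c=N^T\bh_a+\frac{\bn-c\,\bh_a}{r},\qquad\curl(\bn\times\bh_a)=(N-S)\bh_a+\frac{\bn+c\,\bh_a}{r}.
$$
In the scalar product of these two fields, the terms $\pm c\,\bh_a\cdot N\bh_a/r$ cancel. By \eqref{e3.1} and \eqref{e3.2}, the product is
$$
(1-c^2)\left(\frac1{r^2}-\sigma\right)+c\,\bh_a\cdot D^\perp+\frac{\bh_a\cdot\bb}{r}.
$$
It has integral zero, being the product of a gradient and a curl, both in $L^2$. Since $|\bh_a\cdot D^\perp|\le|\bu||D^\perp|$, we obtain from \eqref{e3.3}
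$$
\left|P(a)-\frac{\pi^3}2f(a)\right|\lesssim\int|\bu||\bb|\left(|\nab\bn|+\frac1r\right)dx\lesssim\int|\bb|\left(|\nab\bu|+\frac{|\bu|}r\right)dx.
$$
The Cauchy--Schwarz and Hardy inequalities complete the proof.
\end{proof}

\subsection{Slicing by planes}

From now on we suppose that \eqref{e2.5} fails:
$$
G>\eps\boT+K\beta,\qquad0<\eps\le\frac12,\qquad K\ge\frac{C_0}\eps\log\frac1\eps,\qquad C_0\ge2.
$$
Put $\ell:=\inf_aF(a)$. By \eqref{e2.3}, $2\ell\ge G>0$. Since $K\ge1/\eps$, it follows that
\begin{equation}\label{e3.4}
\beta\le\frac{2\ell}K,\qquad M(a)\le2F(a)+\frac{4\ell}\eps\quad\text{for all }a.
\end{equation}
We will reach a contradiction by finding $a$ with $F(a)<\ell$.

Move the origin to a point where $F\le2\ell$. In the rest of this section, $\bh=x/|x|$ and $\bu=\bn-\bh$ refer to this origin. Then $M(0)\le M_0:=6\ell/\eps$. For a constant $A\ge2$ to be fixed later, we set
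$$
R:=AM_0\log\frac1\eps\ge M_0,\qquad R_k:=2^kR\quad(k\ge0).
$$
For $e\in\S^2$ and $s\in\R$, let $\Pi=\Pi(e,s)$ be the plane $\{x\cdot e=s\}$. We say that $\Pi$ is \textit{$\rho$-good} if $|s|\le\rho/2$ and $|\bu|\le1/40$ on the circle $\Pi\cap\rd B_\rho$. The next two lemmas are proved in Section \ref{S5}.

\begin{lem}\label{L4}
There are a universal constant $\kappa>0$ and radii $\rho_k\in[8R_k,9R_k]$ such that $\rd B_{\rho_k}$ contains no singular point and, for every $e\in\S^2$,
$$
\big|\{s:|s|\le\rho_k/2,\ \Pi(e,s)\text{ is not $\rho_k$-good}\}\big|\lesssim R_k\exp(-\kappa R_k/M_0).
$$
\end{lem}

\begin{lem}\label{L5}
Let $\rho=\rho_k$, and write $U=\Pi\cap B_\rho$ and $Z=U\cap\{\bn\cdot e=0\}$. For almost every $\rho$-good plane, one of the two sets $U\cap\{\pm\bn\cdot e>0\}$ has area
$$
\lesssim\rho\int_Z\frac{|\bb|+\rho|D^\perp|}{|\nab_\Pi(\bn\cdot e)|}\,d\boH^1.
$$
If $\bn\cdot e>0$ on $\rd U$, this holds for $U\cap\{\bn\cdot e<0\}$. Moreover, for every lower semicontinuous $g\ge0$,
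\begin{equation}\label{e3.5}
\int_{\S^2}\int_\R\int_Z\frac{g}{|\nab_\Pi(\bn\cdot e)|}\,d\boH^1ds\,de\le2\pi\int_{B_\rho}g\,dx.
\end{equation}
\end{lem}

Our errors will be measured by the length
$$
\delta:=\sqrt{\beta R}+R\exp(-\kappa R/M_0).
$$
By \eqref{e3.4} and the choice of $R$,
\begin{equation}\label{e3.6}
\frac{\delta+\beta}{\ell}\lesssim\sqrt{\frac A{C_0}}+A\,\eps^{\kappa A-1}\log\frac1\eps.
\end{equation}
The right-hand side can be made arbitrarily small, uniformly in $\eps\le1/2$, by choosing first $A$ and then $C_0$ large. In particular, we may assume that $\delta\le\ell$.

We first show that, far from the origin, $\bn$ rarely points inward.

\begin{lem}\label{L6}
The set $\Sigma:=\{|x|\ge R/2,\ \bn\cdot x<0\}$ satisfies $\int_\Sigma|x|^{-2}dx\lesssim\delta$.
\end{lem}

\begin{proof}
Let $\Sigma_k:=\Sigma\cap\{R_k/2\le|x|\le R_k\}$. For $x\in\Sigma_k$, at least half of the cap $\{e:e\cdot\bh(x)\ge1/2\}$ satisfies $\bn(x)\cdot e<0$. For such $e$ we have $R_k/4\le x\cdot e\le R_k$. With $U=\Pi(e,s)\cap B_{\rho_k}$, it follows that
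$$
|\Sigma_k|\lesssim\int_{\S^2}\int_{R_k/4}^{R_k}\boH^2\big(U\cap\{\bn\cdot e<0\}\big)\,ds\,de.
$$
On these discs $\bh\cdot e\ge1/36$. Hence $|\bu|\ge1/36$ on $Z$, and $\bn\cdot e>0$ on $\rd U$ if the plane is good. Lemmas \ref{L4} and \ref{L5} give
$$
\frac{|\Sigma_k|}{R_k^2}\lesssim\int_{R_k/5<|x|<9R_k}|\bu||\bb|\left(\frac1{|x|}+|\nab\bn|\right)dx+R_k\exp(-\kappa R_k/M_0).
$$
The sum over $k$ is $\lesssim\sqrt{\beta M_0}+R\exp(-\kappa R/M_0)\le\delta$.
\end{proof}

\subsection{Choice of the center}

\begin{lem}\label{L7}
If $A$ is large enough, there is a point $a$ with $|a|\le R/10$ such that
$$
\frac1{R^3}\int_{B_{4R}}|(x-a)\times\bn|\,dx\lesssim\delta.
$$
\end{lem}

\begin{proof}
We apply Lemmas \ref{L4} and \ref{L5} with $k=0$. Note that
$$
\int_{B_{9R}}|\bb|\left(\frac1R+|\nab\bn|\right)dx\lesssim\sqrt{\beta R}.
$$
So the smaller of the two areas in Lemma \ref{L5}, integrated over $e\in\S^2$ and $|s|\le\rho_0/2$, is $\lesssim R^2\delta$. Let $\chi(x,y,e)=1$ if $\bn(x)\cdot e$ and $\bn(y)\cdot e$ have opposite signs, and $\chi=0$ otherwise. Counting pairs of points in each disc, and using the coarea formula for $e\mapsto(x-y)\cdot e$, we find
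$$
\int_{B_{4R}}\int_{B_{4R}}\frac1{|x-y|}\int_{\S^2\cap(x-y)^\perp}\chi\,d\boH^1(e)\,dx\,dy\lesssim R^4\delta.
$$
The inner integral is twice the angle between the projections of $\bn(x)$ and $\bn(y)$ on $(x-y)^\perp$. It is therefore at least $|\det(\bn(x),\bn(y),x-y)|/|x-y|$. Put $L(x):=x\times\bn(x)$, and let $\av\cdot$ denote the average over $B_{4R}$ in all free variables. Expanding the determinant, we get
\begin{equation}\label{e3.7}
\av{|\bn(y)\cdot L(x)+\bn(x)\cdot L(y)|}\lesssim\delta.
\end{equation}

Since $\av{|\bu|^2}\lesssim\ell/R\lesssim1/A$, the matrix $Q:=\av{\bh\otimes\bn}$ is close to $I/3$. Multiply the expression inside the absolute value in \eqref{e3.7} by $\bh(y)$, and average in $y$. This gives
$$
\av{|L-\Omega\bn|}\lesssim\delta,\qquad\Omega:=-Q^{-1}\av{\bh\otimes L}.
$$
Inserting this into \eqref{e3.7} gives $\av{|\bn(x)\cdot(\Omega+\Omega^T)\bn(y)|}\lesssim\delta$. Multiplying by $\bh(x)\otimes\bh(y)$ before averaging, we deduce $|Q(\Omega+\Omega^T)Q^T|\lesssim\delta$. Thus $\Omega$ is within $O(\delta)$ of an antisymmetric matrix, which we write as $z\mapsto a\times z$. This proves the integral estimate. Finally,
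$$
|a|\lesssim\av{|a\times\bn|}\lesssim\av{|x\times\bu|}+\delta\lesssim RA^{-1/2},
$$
so $|a|\le R/10$ when $A$ is large.
\end{proof}

\textit{Proof of Theorem \ref{T1}}.
Let $a$ be given by Lemma \ref{L7}, and let $r$, $c$, $p$ refer to this center. Fix a smooth function $\zeta$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Fix also a smooth function $g$ on $[-1,1]$, vanishing for $c\ge-1/2$, with $\int_{\S^2}g(c)\,dv=\pi^2$. We apply Lemma \ref{L2}(ii) to
$$
\Psi:=\zeta(r/R)\,p+\big(1-\zeta(r/R)\big)\,r\,g(c).
$$
Since $\int_{\S^2}p\,dv=\pi^2r$, we have $\nu(\Psi)=\pi^2f(a)$. Since $Xp=0$, the function $X\Psi$ vanishes for $r\le R$, and
$$
L_x\Psi+L_vX\Psi\lesssim1,\qquad L_xX\Psi+L_vX^2\Psi\lesssim\frac1r.
$$
If $r\ge R$ and $\bn\cdot\bh_a\le-1/2$, then $x\in\Sigma$, because $|\bh_a-\bh|\le2|a|/r\le1/5$. Hence, at $(x,\bn(x))$, all these functions vanish outside $B_{4R}\cup\Sigma$, and
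$$
|X^3\Psi|\lesssim\frac{|(x-a)\times\bn|}{R^3}\,\mathbf 1_{B_{4R}}+\frac{\mathbf 1_\Sigma}{|x|^2}.
$$
By Lemmas \ref{L6} and \ref{L7}, we conclude that
$$
|f(a)|\lesssim\delta+\int_{B_{4R}\cup\Sigma}|\bb|\left(|\nab\bn|+\frac1r\right)dx\lesssim\delta+\sqrt{\beta R}+\sqrt{\beta M_0}\lesssim\delta,
$$
where we used $|\bu|\ge1$ on $\Sigma$.

Now \eqref{e2.4}, Lemma \ref{L3} and \eqref{e3.4} give
$$
F(a)\lesssim\delta+\beta+\sqrt{\beta F(a)}+\sqrt{\beta M_0},
$$
and therefore $F(a)\lesssim\delta+\beta$. By \eqref{e3.6}, a universal choice of $A$ and $C_0$ makes $F(a)<\ell$. This contradicts the definition of $\ell$. Thus \eqref{e2.5} holds, and Proposition \ref{P1} completes the proof.\qed

\section{Proof of Theorem \ref{T2}}\label{S4}

In this section $r=|x|$ and $\bu=\bn-\bh$. We consider
$$
\boE[\bn]:=\int\left[\left(S-\frac2r\right)^2-\frac{2|\bu|^2}{r^2}+\eps T^2+K|\bb|^2\right]dx,
$$
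and prove the following.

\begin{prop}\label{P2}
There is a universal constant $c_1\in(0,1]$ such that, if $K\ge9$ and $\eps K(\log K)^2\le c_1$, then some $\bn:\R^3\to\S^2$ satisfies
$$
\bu\in H^1_{\rm loc},\qquad\nab\bu\in L^2,\qquad|\bu|\lesssim1/r,\qquad\boE[\bn]<0.
$$
\end{prop}

Write $x=(\xi,y)\in\R^2\times\R$. Let $(\rho,\varphi)$ be the polar coordinates of $\xi$, and put $\eta:=y/\rho$ and $\bom(\theta):=(\cos\theta,\sin\theta)$. We cut the hedgehog along part of the plane $y=0$. There we insert a thin layer, two walls in which the director turns back to $\bh$, and an outer region which absorbs the displacement.

\subsection{The inserted layer}

Let $(s,\vartheta)$ be the polar coordinates of $\xi$ about the point $(-1,0)$. In the layer, the director will be close to $(\bom(\vartheta),0)$, and the thickness will be proportional to
$$
\lambda(\xi):=s\,g(\vartheta)^2\zeta(s)^2.
$$
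Here $0\le g\in C_0^\infty(-\frac\pi3,-\frac\pi6)$ is not identically zero. The smooth function $\zeta\ge0$ equals $0$ for $s\le d$ and $1$ for $s\ge2d$, with $|\zeta'|\le2/d$. With $\bom=\bom(\vartheta)$, define
$$
\boG:=\int_{\{\lambda>0\}}\lambda\left[\left(\frac{\dv(\lambda\bom)}{\lambda}-\frac2\rho\right)^2-\frac{2|\bom-\bom(\varphi)|^2}{\rho^2}\right]d\xi.
$$
The integrand equals $(\dv(\lambda\bom))^2/\lambda-4\dv(\lambda\bom/\rho)$. Since $s^2/\rho=s+\cos\vartheta+o(1)$ as $s\to\infty$, we find
$$
\boG=4\int g^2\lim_{s\to\infty}\left[\int_0^s\big((s'\zeta(s'))'\big)^2ds'-\frac{s^2}\rho\right]d\vartheta=4\int g^2\big(-\cos\vartheta+O(d)\big)\,d\vartheta.
$$
We fix $g$ and a small $d$ once and for all, so that $\boG<0$.

Choose a smooth cut-off $\chi=\chi_1(\vartheta)\chi_2(s)$ with values in $[0,1]$. We require it to be supported in $\{-\frac{5\pi}{12}\le\vartheta\le-\frac\pi{12},\ s\ge d/2\}$, and to equal $1$ on $\{-\frac\pi3\le\vartheta\le-\frac\pi6,\ s\ge d\}$. On its support, $\rho\sin(\vartheta-\varphi)=-\sin\vartheta$. So $\rho$ is bounded below there, and we may take $0<\vartheta-\varphi<\pi$. Set
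$$
\omega:=(s/\rho)^{1/2}g\,\zeta,\qquad\mu:=\omega^2=\lambda/\rho,\qquad\Gamma:=\chi\,\rho\,(\vartheta-\varphi)\ge0.
$$
These are smooth functions of $(1/\rho,\varphi)$, up to $1/\rho=0$.

\subsection{The competitor}

We take
$$
\bn=\frac V{|V|},\qquad V=\big(\bom(\varphi+\alpha),\,W\big),\qquad W=\eta\cos\alpha+w,
$$
where $\alpha$ and $w$ are functions of $(\xi,\eta)$. The hedgehog corresponds to $\alpha=w=0$. In the coordinates $(\rho,\varphi,\eta)$, put
$$
Y:=\cos\alpha\,\rho\rd_\rho+\sin\alpha\,\rd_\varphi,\qquad Y^\perp:=-\sin\alpha\,\rho\rd_\rho+\cos\alpha\,\rd_\varphi,\qquad\boD:=Y+w\,\rd_\eta.
$$
Then $\rho\,V\cdot\nab=\boD$ and $dx=\rho\,d\xi\,d\eta$. A direct computation gives
\begin{equation}\label{e4.1}
\rho\dv V=2\cos\alpha+Y^\perp\alpha+\rd_\eta w,\qquad\rho|\bb|\le|\boD\alpha+\sin\alpha|+|\boD W|.
\end{equation}

Let $0<t\le H\le1/3$ and $0<\tau\le1$. We take $\alpha$ even and $w$ odd in $\eta$, and define them for $\eta\ge0$ as follows.

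\smallskip
\noindent\textit{The layer}, $0\le\eta<t\mu$. Here
$$
\alpha=\frac\Gamma\rho=\vartheta-\varphi,\qquad w=\frac{\eta\,Y\mu}{\mu}.
$$

\noindent\textit{The wall}, $\eta=t\mu+t\tau(q^2/2+Hq)$ with $0\le q\le\Gamma$. Here
$$
\alpha=\frac{\Gamma-q}\rho,\qquad w=t\,Y\mu+t\tau q\Lambda,\qquad\Lambda:=Y\Gamma+\rho(\sin\alpha-\alpha\cos\alpha).
$$

\noindent\textit{The outer region}, $\eta\ge\eta_*:=t\mu+t\tau(\Gamma^2/2+H\Gamma)$. Here
$$
\alpha=0,\qquad w=w_*\left(1-\frac{\eta-\eta_*}H\right)_+,\qquad w_*:=t\rho\,\rd_\rho\mu+t\tau\Gamma\rho\,\rd_\rho\Gamma.
$$

The functions $\alpha$ and $w$ are continuous, and locally Lipschitz for $\eta\ne0$. They vanish unless $\xi\in\operatorname{supp}\chi$ and $|\eta|\le\eta_*+H$. All estimates below refer to this set, on which $|\eta|\lesssim H$ and $\int\rho^{-3}d\xi<\infty$.

In the wall, $\rho\alpha$, $\rho Y\mu$ and $\rho\Lambda$ are fixed smooth functions of $(1/\rho,\varphi,q)$. Likewise, in the layer, $\rho\alpha$ and $\rho Y\omega$ are smooth in $(1/\rho,\varphi)$. In particular,
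$$
|\alpha|\lesssim1/\rho,\qquad|w|\lesssim t/\rho,\qquad|\bu|\lesssim1/r.
$$

\subsection{Energy estimates}

We will see that in each region
\begin{equation}\label{e4.2}
|\boD\alpha|\lesssim1/\rho,\qquad|\boD w|\lesssim t/\rho.
\end{equation}
These imply $|\boD W|\lesssim t/\rho$. Since also $|W-\eta|\lesssim t/\rho$ and $r=\rho\sqrt{1+\eta^2}$, we get
\begin{equation}\label{e4.3}
S-\frac2r=\frac1{|V|}\left(\dv V-\frac2\rho\right)+O\left(\frac t{\rho^2}\right).
\end{equation}
The term $\boD W$ in \eqref{e4.1} then contributes $O(Kt^2H)$ to $\boE$ in total. For the twist we use $T=\bn\cdot\curl\bu$, so that $T^2\lesssim|\nab\bu|^2$. Note also that $\rho|\nab\bu|$ is bounded by a constant times $|\alpha|+|w|$ plus the first derivatives of $\alpha,w$ in $(\log\rho,\varphi,\eta)$.

\smallskip
\noindent\textit{The layer.} Here $\boD(\eta/\mu)=0$ and $w=t\,(\eta/t\mu)\,Y\mu$, which gives \eqref{e4.2}. The integral curves of $\bom(\vartheta)$ are straight, so $\boD\alpha+\sin\alpha=0$. Moreover,
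$$
\dv V=\frac{\dv(\lambda\bom)}\lambda,\qquad\left|\dv V-\frac2\rho\right|+|\nab\bu|\lesssim\frac1{\rho^2\omega},
$$
$$
\frac{|\bu|^2}{r^2}=\frac{|\bom-\bom(\varphi)|^2}{\rho^2}+O\left(\frac t{\rho^4}\right).
$$
The layer $|\eta|<t\omega^2$ has thickness $2t\lambda$ in $y$, and $|V|=1+O(t^2)$ there. By \eqref{e4.3}, the first two terms of $\boE$ contribute $2t\boG+O(t^2)$. The integral of $|\nab\bu|^2$ is $O(t)$.

\smallskip
\noindent\textit{The wall.} Put $j:=\rd\eta/\rd q=t\tau(q+H)$. Applying $\boD$ and $Y^\perp$ to the relation which defines $q$, we get
$$
\boD q=\frac{w-tY\mu}{j}=\frac{q\Lambda}{q+H},\qquad Y^\perp q=-\frac{t\,Y^\perp\mu}{j}.
$$
Thus $|\boD q|\lesssim1/\rho$, which gives \eqref{e4.2}. Also
$$
\boD\alpha+\sin\alpha=\frac{\Lambda-\boD q}{\rho}=\frac\Lambda\rho\cdot\frac H{q+H}.
$$
For the splay, we have
$$
Y^\perp\alpha=\frac{Y^\perp\Gamma}\rho+\alpha\sin\alpha+\frac{t\,Y^\perp\mu}{\rho j},\qquad\rd_\eta w=-\frac{t\,Y^\perp\mu}{\rho j}+\frac{\rd_q(q\Lambda)}{q+H}.
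$$
The terms containing $Y^\perp\mu$ cancel in \eqref{e4.1}. Hence
$$
\left|\dv V-\frac2\rho\right|\lesssim\frac1{\rho^2(q+H)},\qquad\frac{|\boD\alpha+\sin\alpha|}{\rho}\lesssim\frac H{\rho^3(q+H)},\qquad|\nab\bu|\lesssim\frac1{\rho^2j}.
$$
We integrate with $d\eta=j\,dq$, and use $\int_0^\Gamma(q+H)^{-1}dq\lesssim\log(1/H)$. Apart from $\boD W$, the wall contributes at most a constant times
$$
\left(t\tau+Kt\tau H^2+\frac\eps{t\tau}\right)\log\frac1H.
$$

\noindent\textit{The outer region.} Here $\alpha=0$ and $|\rd_\eta w|\lesssim t/(H\rho)$. Since $t\le H$, \eqref{e4.2} holds. Both $|\dv V-2/\rho|$ and $|\nab\bu|$ are $\lesssim t/(H\rho^2)$. Apart from $\boD W$, the contribution is at most $O(t^2/H)$.

\smallskip
\textit{Proof of Proposition \ref{P2}}.
The map $\bu$ is absolutely continuous on almost every line. By the above estimates, $\nab\bu\in L^2$, and for $\eps\le1$
$$
\boE[\bn]\le2t\boG+C\left[\frac{t^2}H+Kt^2H+\left(t\tau(1+KH^2)+\frac\eps{t\tau}\right)\log\frac1H\right]
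$$
with a universal constant $C$. For $c_0\in(0,1)$, choose
$$
H=K^{-1/2},\qquad t=c_0H,\qquad\tau=\frac{c_0}{\log(1/H)}.
$$
Then
$$
\boE[\bn]\le t\left[2\boG+4Cc_0+\frac{C}{c_0^3}\,\eps K(\log K)^2\right].
$$
Since $\boG<0$, this is negative if $c_0$ and then $c_1$ are chosen small.\qed

\medskip
\textit{Proof of Theorem \ref{T2}}.
Let $\bn$ be as in Proposition \ref{P2}. Let $\zeta_R$ be a standard cut-off, equal to $1$ on $B_R$ and supported in $B_{2R}$. For large $R$, the map $\bn_R:=(\bh+\zeta_R\bu)/|\bh+\zeta_R\bu|$ belongs to $\boA$. Outside $B_R$, the integrands of $\boE[\bn]$ and $\boE[\bn_R]$ are bounded by $C_K(|\nab\bu|^2+|\bu|^2/r^2)$, which is integrable. So $\boE[\bn_R]<0$ for large $R$. On $\boA$ we have $\boE=-G+\eps\boT+K\beta$, by \eqref{e2.3}. By \eqref{e2.2}, $\bh$ is therefore not a minimizer, for this $K$ and for every smaller one.

If $\eps$ is below a universal constant $\eps_1$, this applies to $K=c_1\eps^{-1}(\log(1/\eps))^{-2}$, because then $9\le K\le1/\eps$. This proves the theorem for $\eps<\eps_1$, with any $c_*\le c_1$. If $\eps_1\le\eps<1$ and $c_*$ is small, the hypothesis implies \eqref{e1.3}, and H\'elein's result applies.\qed

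\section{Appendix}\label{S5}

\subsection{Good circles}

\textit{Proof of Lemma \ref{L4}}.
Since $M(0)\le M_0$ and $F(0)\le M_0$, we can choose $\rho_k\in[8R_k,9R_k]$, avoiding the singular points, such that $z(x):=|\bu(\rho_kx)|$ satisfies
$$
\|z\|_{H^1(\S^2)}^2\lesssim M_0/R_k\le1.
$$
Trudinger's inequality \cite{Tru} states that $\int_{\S^2}\exp(\kappa_0z^2/\|z\|_{H^1}^2)\lesssim1$ for a universal $\kappa_0>0$. Hence $|\{z>1/80\}|\lesssim\exp(-2\kappa R_k/M_0)$ for a universal $\kappa>0$. By the Cauchy--Schwarz inequality, the function $\tilde z:=(z-1/80)_+$ satisfies
$$
\int_{\S^2}(\tilde z+|\nab\tilde z|)\lesssim\exp(-\kappa R_k/M_0).
$$
Let $|s|\le1/2$. If $z>1/40$ at some point of the circle $\S^2\cap\Pi(e,s)$, then the integral of $\tilde z+|\nab\tilde z|$ over this circle is $\gtrsim1$. Integrating in $s$ and rescaling proves the lemma.\qed

\subsection{Level curves on a plane}

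\textit{Proof of Lemma \ref{L5}}.
Apply Sard's theorem to the map $(x,e)\mapsto(e,x\cdot e)$ on the manifold $\{\bn(x)\cdot e=0\}$, and to its restriction to $|x|=\rho$. For almost every plane, $\bn$ is smooth on $\overline U$, and $0$ is a regular value of $\bn\cdot e$ on $\overline U$ and on $\rd U$. Then $Z$ is a finite union of closed curves and of arcs with endpoints on $\rd U$.

Along $Z$, the vector $\bn$ is parallel to $\Pi$. Put $\bn^\perp:=e\times\bn$, let $\mathbf t$ be the unit tangent, and write $\bn'=N\mathbf t$. Since $\mathbf t$ is orthogonal to $\nab_\Pi(\bn\cdot e)$, we have
$$
|\bn^\perp\cdot\mathbf t|\,|\nab_\Pi(\bn\cdot e)|=|e\cdot\bb|,\qquad|\bn'|\,|\nab_\Pi(\bn\cdot e)|=|e\cdot D|=|e\cdot D^\perp|.
$$
For a component $\gamma$ of $Z$, let
$$
\delta_\gamma:=\int_\gamma\left(|\bn^\perp\cdot\mathbf t|+\rho|\bn'|\right)d\boH^1.
$$
It suffices to bound the area by $C\rho\sum_\gamma\delta_\gamma$. We may assume that every $\delta_\gamma\le\rho/4$, as the bound is otherwise trivial.

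Fix $x_0\in\gamma$, taking an endpoint if there is one, and let $\bn_0=\bn(x_0)$. On $\gamma$ we have $|\bn-\bn_0|\le\delta_\gamma/\rho$. Differentiating $(x-x_0)\cdot\bn^\perp$ along $\gamma$ shows that its absolute value is at most $2\delta_\gamma$. Therefore
$$
|(x-x_0)\cdot\bn_0^\perp|\le4\delta_\gamma\qquad(x\in\gamma),
$$
so $\gamma$ lies in a strip of width $8\delta_\gamma$. If $\gamma$ is closed, it encloses an area $\lesssim\rho\delta_\gamma$.

Suppose instead that $\gamma$ has endpoints $x_0,x_1\in\rd U$. Since the plane is good, $|x_i/\rho-\bn_0|\le\frac1{40}+\frac14$. From $(x_1-x_0)\cdot(x_1+x_0)=0$ we get $|(x_1-x_0)\cdot\bn_0|\le\frac12|x_1-x_0|$, and hence $|x_1-x_0|\le8\delta_\gamma$. The region between $\gamma$ and the short arc of $\rd U$ from $x_0$ to $x_1$ thus lies in a strip of width $\lesssim\delta_\gamma$. It again has area $\lesssim\rho\delta_\gamma$.

Remove all these small regions from $U\setminus Z$. No component of $Z$ separates two of the remaining points, so $\bn\cdot e$ has a constant sign on what remains. If $\bn\cdot e>0$ on $\rd U$, all components are closed and this sign is positive. This proves the area bounds.

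Finally, on each of these planes the coarea formula gives
$$
\int_Z\frac g{|\nab_\Pi(\bn\cdot e)|}\,d\boH^1\le\liminf_{t\to0+}\frac1{2t}\int_{U\cap\{|\bn\cdot e|<t\}}g\,d\boH^2.
$$
For each $x$, the set $\{e\in\S^2:|\bn(x)\cdot e|<t\}$ has area $4\pi t$. Integrating in $(e,s)$ and using Fatou's lemma, we obtain \eqref{e3.5}.\qed

\end{document}
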